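\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\CA}{\mathcal A}
\newcommand{\CD}{\mathcal D}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CK}{\mathcal K}
\newcommand{\CO}{\mathcal O}
\newcommand{\CX}{\mathcal X}
\newcommand{\one}{\mathbf 1}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\gH}{\operatorname{H}}
\newcommand{\Kz}{\operatorname{K}_0}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}
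\parindent0mm
\parskip1ex

\title[Maximal exceptional sequences on toric stacks]
{Maximal exceptional sequences on toric stacks of Picard rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Altmann and Witt showed that, on a smooth projective toric variety of Picard rank two, exceptional sequences of line bundles of maximal length are full. We prove this for all smooth complete toric Deligne--Mumford stacks of Picard rank two. Unlike the earlier theorem of Borisov and Wang for stacks, this requires neither a Fano stack nor a strong sequence. The restriction to line bundles cannot be lifted: we construct non-full exceptional sequences of maximal length on toric stacks of Picard rank one and two, and on a smooth toric Fano variety of Picard rank three.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Maximal and full sequences}
Let $\CX$ be a smooth complete toric variety or stack over an algebraically closed field $K$, and let $\CD(\CX)$ be its bounded derived category. Objects $\CE_0,\ldots,\CE_{n-1}$ form an \emph{exceptional sequence} if $\RHom(\CE_i,\CE_i)=K$ and $\RHom(\CE_j,\CE_i)=0$ for $j>i$. The sequence is \emph{strong} if all $\RHom(\CE_i,\CE_j)$ are concentrated in degree zero. It is \emph{maximal} if $n=\rk\Kz(\CX)$, and \emph{full} if the triangulated subcategory $\langle\CE_0,\ldots,\CE_{n-1}\rangle$ that it generates is $\CD(\CX)$.

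A full sequence gives a basis of $\Kz(\CX)$, so it is maximal. Kuznetsov \cite{Ku} conjectured the converse whenever one full sequence exists. Krah \cite{Kr} refuted this with a sequence of line bundles on a rational surface. For line bundles on smooth projective toric varieties of Picard rank two, however, the converse holds by Altmann and Witt \cite[Theorem~E]{AW}. The purpose of this paper is to pass from smooth fans to arbitrary complete simplicial stacky fans.

\subsection{Toric stacks of Picard rank two}
\label{sub:data}
Let $\Lambda$ be a finitely generated abelian group of rank two, possibly with torsion. Take $\ell_1,\ell_2\geq2$ and elements $D_1,\ldots,D_{\ell_1}$, $E_1,\ldots,E_{\ell_2}$ of $\Lambda$ with
\begin{equation}\label{eq:det}
\det(D_i,E_j)>0\quad\text{for all }i,j,
\end{equation}
where determinants are computed in $\Lambda/\text{torsion}\cong\Z^2$. The diagonalisable group $G$ with character group $\Lambda$ acts with these weights on $\Aff^{\ell_1}\times\Aff^{\ell_2}$. We call
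\[
\CX=\big[(\Aff^{\ell_1}\setminus0)\times(\Aff^{\ell_2}\setminus0)\,/\,G\big]
\]
a \emph{toric stack of Picard rank two}. Its Picard group is $\Lambda$, so a sequence of line bundles is a sequence $s=(s_0,s_1,\ldots)$ in $\Lambda$. We put
\[
D=\textstyle\sum_iD_i,\qquad E=\sum_jE_j,\qquad L=\Z D\oplus\Z E\subseteq\Lambda .
\]

Every smooth complete toric Deligne--Mumford stack of Picard rank two has this form, see Subsection~\ref{sub:fan}. Examples are the varieties of \cite{AW}, their quotients by finite subgroups of the torus, and products of two weighted projective stacks. In general $\CX$ is neither Fano nor a fibration.

\subsection{The classification of maximal exceptional sequences}
The structure theory of \cite{AW} rests on lexicographic orders and on bounds for the height or width of a sequence. It does not carry over to stacks, as Subsection~\ref{sub:example} shows. We use instead a \emph{clock}. This is a pair of functions $\xi,\eta\colon\Lambda\to\R$ which agree modulo $\Z$ and satisfy a periodicity and a separation condition, see Definition~\ref{def:clock}.

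{\bf Theorem A [see Theorem~\ref{thm:clock}].}
{\em The maximal exceptional sequences of line bundles on $\CX$ are exactly the sets $\{0\leq\xi<1,\ 0\leq\eta<1\}$, ordered by increasing $\xi$, where $(\xi,\eta)$ is a clock.}

For tilting bundles consisting of line bundles on Fano stacks there is a related classification by upper sets, due to Tomonaga \cite{To}.

\subsection{Maximal exceptional sequences obey a local dichotomy}
Let $s=(s_0,\ldots,s_{n-1})$ be maximal exceptional with $s_0=0$. For sets of indices $I$ and $J$ write $D_I=\sum_{i\in I}D_i$ and $E_J=\sum_{j\in J}E_j$. If $I$ is non-empty and proper, then $s$ turns out to contain $D_I+bE$ for exactly one integer $b$. We call $I$ \emph{early} if $b\leq0$ and \emph{late} otherwise. The empty set counts as early and the whole index set as late. The same terms apply to $J$, with $D$ and $E$ interchanged.

{\bf Theorem B [see Theorems~\ref{thm:dichotomy} and~\ref{thm:box}].}
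{\em For at least one of the two index sets, all subsets of early sets are early. If $I$ and $J$ are both early or both late, then $\CO(D_I+E_J)\in\langle s_1,\ldots,s_{n-1}\rangle$, unless both are empty or both are the whole index sets.}

\subsection{Maximal exceptional sequences are full}
Theorem~B lets us generate $s_0+D+E$, the next member of the helix of $s$. This leads to the main result.

{\bf Theorem C [see Theorem~\ref{thm:full}].}
{\em On every toric stack of Picard rank two, every maximal exceptional sequence of line bundles is full.}

Theorem~C contains the two closest earlier results. One is \cite[Theorem~E]{AW}, which treats varieties and extends work of Lee \cite{Lee}. The other is the theorem of Borisov and Wang \cite{BW}, which treats strong sequences on Fano stacks; such sequences exist by \cite{BH}. Our proof uses neither result, so it is also a new and short proof for varieties. Fullness of maximal sequences of line bundles is further known on $(\PP^1)^3$ \cite{AA} and on point--hyperplane flag varieties \cite{AHW,Ya}.

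Three ideas are borrowed. The reduction modulo $L$ comes from \cite{AA,AW}. Moving a single line bundle by Koszul complexes is the method of \cite{BH,BW}. Deducing fullness from the closing up of the helix goes back to Bondal \cite{Bo}.

\subsection{The restriction to line bundles is necessary}
One would like to have Theorem~C for arbitrary exceptional objects, that is, Kuznetsov's conjecture for these stacks. This is false.

{\bf Theorem D [see Theorem~\ref{thm:nonfull}].}
{\em Let $\operatorname{char}K=0$. There are a weighted projective stack, a toric stack of Picard rank two, and a smooth toric Fano variety of Picard rank three, each of which carries both a full exceptional sequence of line bundles and a maximal exceptional sequence that is not full.}

The input for Theorem~D is an algebra found by Liu and Shen \cite{LS}. Two questions are not decided here: that of arbitrary objects on toric \emph{varieties} of Picard rank two, and that of line bundles in Picard rank three.

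\subsection{The example $\PP^1\times\PP(2,3)$}
\label{sub:example}
Here $\Lambda=\Z^2$, $D_1=D_2=(1,0)$, $E_1=(0,2)$ and $E_2=(0,3)$. Maximal sequences have length $10$. By \eqref{eq:coh} below, a sequence is exceptional if and only if each difference $s_j-s_i=(a,b)$ with $i<j$ has $a=1$ or $b\in\{-1,1,2,3,4,6\}$. Thus, for every $k$,
\begin{multline*}
s=\big((0,0),\,(0,2),\,(0,3),\,(k,4),\,(k+1,4),\\
(k,6),\,(k+1,6),\,(1,7),\,(1,8),\,(1,10)\big)
\end{multline*}
is maximal exceptional. Let $k\geq6$ be even. Then $s$ is not strong, because $\Ext^1(\CO(k,6),\CO(1,8))\neq0$.

On a variety, helixing and reordering turn any maximal sequence into a union of complete rows or of complete columns \cite[Theorem~C]{AW}. For $s$ this is impossible, since these operations stay inside $s+\Z(2,5)$. In a row whose height is divisible by $5$, the two points of this set have distance $3$. Each even column contains two points of distance $5k/2-4\geq11$. Neither pair is exceptional in any order.

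Theorem~B works as follows. The sets $J=\{1\}$ and $J=\{2\}$ are early, while $I=\{1\}$ and $I=\{2\}$ are late. The Koszul complex of $\PP(2,3)$ produces $(0,5)$ from the first three members of $s$, and $(1,5)$ from the last three. The Koszul complex of $\PP^1$ then produces $(2,5)=s_0+D+E$.

\subsection{Plan of the paper}
Section~\ref{sec:back} collects standard facts. Theorem~A is proved in Section~\ref{sec:class}, and Theorems~B and~C in Sections~\ref{sec:dich} and~\ref{sec:gen}. Section~\ref{sec:arb} proves Theorem~D and can be read on its own.

\section{Background on toric stacks}
\label{sec:back}

\subsection{The quotient presentation}
\label{sub:fan}
Consider the stack attached in \cite{BCS} to a complete simplicial stacky fan of dimension $d$ with $d+2$ rays. A simplicial $(d-1)$-sphere with $d+2$ vertices is the join of the boundaries of two simplices, cf.\ \cite{Kl}. So the rays fall into two groups, of sizes $\ell_1,\ell_2\geq2$, and the maximal cones are obtained by omitting one ray from each group. This gives the quotient of Subsection~\ref{sub:data}, with $D_i$ and $E_j$ the classes of the rays.

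It remains to see \eqref{eq:det}. By Gale duality, $\det(D_i,E_j)\neq0$. The cones omitting $(i,j)$ and $(i',j)$ lie on opposite sides of their common wall. Dually, some linear form on $\Lambda$ vanishes on $E_j$ and is positive on $D_i$ and $D_{i'}$. Hence the sign of $\det(D_i,E_j)$ is independent of $i$, and likewise of $j$. A choice of orientation makes it positive.

From now on we use only the data of Subsection~\ref{sub:data}. Define
\[
\pi\colon\Z^{\ell_1}\times\Z^{\ell_2}\to\Lambda,\qquad
\pi(u,v)=\textstyle\sum_iu_iD_i+\sum_jv_jE_j .
\]
Vectors are compared entrywise, and $\min u$, $\max u$ are the extreme entries of $u$. We write $\one=(1,\ldots,1)$ and call its multiples \emph{constant}.

\begin{lemma}\label{lem:kernel}
Suppose that $\pi(u,v)=0$ and that neither $u$ nor $v$ has both a positive and a negative entry. Then $u=0$ and $v=0$.
\end{lemma}

\begin{proof}
We have $0=\det\big(\pi(u,0),\pi(0,v)\big)=\sum_{i,j}u_iv_j\det(D_i,E_j)$. By \eqref{eq:det} no cancellation occurs in this sum, so $u=0$ or $v=0$. If $v=0$, then $\sum_iu_i\det(D_i,E_1)=0$ gives $u=0$. The other case is symmetric.
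\end{proof}

\subsection{Cohomology and Koszul complexes}
Call an integer vector $u$ \emph{definite} if $u\geq0$ or $u\leq-\one$. The Laurent monomials with definite exponent form a basis of $\gH^\bullet(\Aff^\ell\setminus0,\CO)$. By the K\"unneth formula, $\gH^\bullet(\CX,\CO(\lambda))$ has a basis indexed by the pairs of definite vectors in $\pi^{-1}(\lambda)$, cf.\ \cite[Proposition~4.1]{BH}. In particular,
\begin{equation}\label{eq:coh}
\gH^\bullet(\CX,\CO(\lambda))\neq0
\iff\lambda=\pi(u,v)\text{ for some definite }u,v.
\end{equation}

Graded modules over a polynomial ring have finite free resolutions, so the line bundles generate $\CD(\CX)$. The canonical bundle is $\omega=\CO(-D-E)$, and Serre duality reads $\Hom(F,F')^*=\Hom(F',F\otimes\omega[d])$ with $d=\ell_1+\ell_2-2$.

The coordinates of $\Aff^{\ell_1}$ have no common zero on $\CX$, and neither have those of $\Aff^{\ell_2}$. This yields two exact Koszul complexes
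\begin{align*}
\CK_1&=\big[\CO\to\textstyle\bigoplus_i\CO(D_i)\to\cdots\to\CO(D)\big],\\
\CK_2&=\big[\CO\to\textstyle\bigoplus_j\CO(E_j)\to\cdots\to\CO(E)\big].
\end{align*}
Put $B_1=\{0,1\}^{\ell_1}$ and $B_2=\{0,1\}^{\ell_2}$. Then $\CK_1$ has one summand $\CO(\pi(u,0))$ for each $u\in B_1$, and $\CK_2$ has one summand $\CO(\pi(0,v))$ for each $v\in B_2$. The differentials increase $u$ and $v$, respectively.

\subsection{The lattice $L$}
The next lemma extends \cite[Subsections 3.4 and 4.2]{AW}.

\begin{lemma}\label{lem:transversal}
An exceptional sequence of line bundles is maximal if and only if it is a system of representatives of $\Lambda/L$.
\end{lemma}

\begin{proof}
Constant vectors are definite, so every element of $L$ has non-zero cohomology by \eqref{eq:coh}. Hence an exceptional sequence injects into $\Lambda/L$, and it suffices to show that $\rk\Kz(\CX)=[\Lambda:L]$.

The localisation sequence gives
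\[
\Kz(\CX)=\Z[\Lambda]\big/\big(\textstyle\prod_i(1-t^{D_i}),\ \prod_j(1-t^{E_j})\big),
\]
cf.\ \cite{BHo}. The rank is therefore the intersection number of two curves on the smooth surface $\operatorname{Spec}\C[\Lambda]$. Let $T$ be the order of the torsion subgroup of $\Lambda$. By additivity and \eqref{eq:det}, this number is
\[
\sum_{i,j}[\Lambda:\Z D_i+\Z E_j]=T\sum_{i,j}\det(D_i,E_j)=T\det(D,E)=[\Lambda:L].\qedhere
\]
\end{proof}

\section{The classification}
\label{sec:class}

\begin{definition}\label{def:clock}
A \emph{clock} is a pair of functions $\xi,\eta\colon\Lambda\to\R$ such that the following holds for all $\lambda\in\Lambda$.
\begin{enumerate}
\item[(C1)] For $a,b\in\Z$ we have $\xi(\lambda+aD+bE)=\xi(\lambda)+a$ and $\eta(\lambda+aD+bE)=\eta(\lambda)+b$.
\item[(C2)] $\xi(\lambda)-\eta(\lambda)\in\Z$.
\item[(C3)] If $\mu=\lambda+\pi(u,v)$, where $u$ and $v$ are not both constant, then
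\[
\min u<\xi(\mu)-\xi(\lambda)<\max u
\quad\text{or}\quad
\min v<\eta(\mu)-\eta(\lambda)<\max v .
\]
\end{enumerate}
\end{definition}

Since $\Lambda/L$ is finite, (C1) shows that $\xi$ and $\eta$ take only finitely many values in any bounded interval.

\begin{theorem}[Theorem A]\label{thm:clock}
\hfill
\begin{enumerate}
\item[(i)] Let $s=(s_0,\ldots,s_{n-1})$ be a maximal exceptional sequence of line bundles. Then
\[
\xi(s_k+aD+bE)=a+\tfrac kn,\qquad\eta(s_k+aD+bE)=b+\tfrac kn
\]
defines a clock.
\item[(ii)] For any clock, the set $\{\lambda\mid0\leq\xi(\lambda)<1,\ 0\leq\eta(\lambda)<1\}$ is a maximal exceptional sequence in every order for which $\xi$ is non-decreasing.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The functions are well defined by Lemma~\ref{lem:transversal}, and (C1) and (C2) are clear. Condition (C3) is unchanged when $(\lambda,\mu,u,v)$ is replaced by $(\mu,\lambda,-u,-v)$. So we may assume that $\lambda\equiv s_k$ and $\mu\equiv s_l$ modulo $L$, with $k\leq l$. Put $\delta=(l-k)/n\in[0,1)$. There are integers $a,b$ with
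\[
\xi(\mu)-\xi(\lambda)=a+\delta,\qquad\eta(\mu)-\eta(\lambda)=b+\delta,
\]
and then $s_k-s_l=\pi(a\one-u,\,b\one-v)$.

If $k=l$, then $\delta=0$. By Lemma~\ref{lem:kernel}, one of the vectors $a\one-u$ and $b\one-v$ has entries of both signs. This is (C3).

If $k<l$, then $s_k-s_l$ has no cohomology. By \eqref{eq:coh} one of the two vectors, say $a\one-u$, is not definite. This means $\min u\leq a$ and $\max u\geq a+1$. Since $0<\delta<1$, (C3) follows.

(ii) By (C1) the set is a system of representatives of $\Lambda/L$, and by (C2) we have $\xi=\eta$ on it. Let $\lambda$ precede $\mu$, and put $\delta=\xi(\mu)-\xi(\lambda)\in[0,1)$. Suppose that $\mu-\lambda=\pi(u,v)$. As $\mu-\lambda\notin L$, condition (C3) applies, and we may assume $\min u<\delta<\max u$. Then $\min u\leq0$ and $\max u\geq1$, so $-u$ is not definite. By \eqref{eq:coh}, $\lambda-\mu$ has no cohomology. Thus the sequence is exceptional, and it is maximal by Lemma~\ref{lem:transversal}.
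\end{proof}

\section{The local dichotomy}
\label{sec:dich}

\subsection{Two consequences of the separation condition}
Fix a clock with $\xi(0)=\eta(0)=0$. We abbreviate $\xi(\pi(u,v))$ to $\xi(u,v)$, and likewise for $\eta$ and $\CO$. An element of $B_1$ or $B_2$ is \emph{proper} if it differs from $0$ and $\one$. Each statement below has a mirror version, obtained by interchanging the two factors together with $\xi$ and $\eta$. We use these versions freely.

\begin{lemma}\label{lem:basic}
\hfill
\begin{enumerate}
\item[(i)] The function $\xi(u,v)$ is strictly increasing in each entry of $u$. In particular, $0<\xi(u,0)<1$ for proper $u\in B_1$.
\item[(ii)] Let $u\in B_1$ be proper and $w\leq v$ in $\Z^{\ell_2}$. If $\eta(u,w)\geq\eta(0,v)$, then
\[
\xi(0,v)<\xi(u,w)<\xi(0,v)+1 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply (C3) to a difference $(e_i,0)$, where $e_i$ is a unit vector. It is not constant since $\ell_1\geq2$, and the second alternative of (C3) is empty. The last claim follows from $\xi(0,0)=0$ and $\xi(\one,0)=1$.

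(ii) Apply (C3) to the step from $(0,v)$ to $(u,w)$. The second alternative fails because $\eta(u,w)-\eta(0,v)\geq0\geq\max(w-v)$.
\end{proof}

\subsection{Early and late vectors}
For proper $u\in B_1$, the number $\eta(u,0)$ is congruent to $\xi(u,0)\in(0,1)$ modulo $\Z$. In particular, it is not zero.

\begin{definition}
A proper $u\in B_1$ is \emph{early} if $\eta(u,0)>0$ and \emph{late} if $\eta(u,0)<0$. A proper $v\in B_2$ is \emph{early} if $\xi(0,v)>0$ and \emph{late} if $\xi(0,v)<0$. In both cubes, $0$ is early and $\one$ is late.
\end{definition}

For the clock of a sequence with $s_0=0$, this is the notion of the introduction, applied to indicator vectors.

\begin{lemma}\label{lem:compare}
Let $u\in B_1$ and $v\in B_2$ be proper. If $u$ is late and $v$ is early, then $\eta(0,v)<\xi(u,0)$.
\end{lemma}

\begin{proof}
Both $\xi(u,0)$ and $\eta(0,v)$ lie in $(0,1)$. By (C2) the hypotheses give
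\[
\eta(u,0)+1\leq\xi(u,0)\quad\text{and}\quad\eta(0,v)\leq\xi(0,v).
\]
Apply (C3) to the step from $(0,v)$ to $(u,0)$. The first alternative gives $\xi(0,v)<\xi(u,0)$, and the second gives $\eta(0,v)<\eta(u,0)+1$. Either implies the claim.
\end{proof}

\begin{theorem}[Theorem B, first part]\label{thm:dichotomy}
In at least one of the cubes $B_1$ and $B_2$, every vector below an early vector is early.
\end{theorem}

\begin{proof}
Otherwise there are $u\leq u'$ in $B_1$ and $v\leq v'$ in $B_2$ such that $u,v$ are late and $u',v'$ are early. All four vectors are then proper. Lemmas~\ref{lem:basic}(i) and~\ref{lem:compare} and their mirror versions give
\[
\xi(u,0)<\xi(u',0)<\eta(0,v)<\eta(0,v')<\xi(u,0),
\]
which is absurd.
\end{proof}

\section{Generation of the derived category}
\label{sec:gen}

\subsection{Filling by Koszul complexes}
We keep the clock of Section~\ref{sec:dich} and set
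\[
S=\{(u,v)\in\Z^{\ell_1}\times\Z^{\ell_2}\mid0<\xi(u,v)<1,\ 0<\eta(u,v)<1\}.
\]
A \emph{Koszul cube} is a translate of $B_1\times\{0\}$ or of $\{0\}\times B_2$. Its \emph{ends} are its smallest and its largest point.

\begin{definition}
Let $\CF$ be the smallest subset of $\Z^{\ell_1}\times\Z^{\ell_2}$ which contains $S$, and which contains an end of a Koszul cube whenever it contains all other points of that cube.
\end{definition}

By the exactness of $\CK_1$ and $\CK_2$, the line bundles given by $\CF$ lie in the triangulated category generated by those given by $S$.

\begin{lemma}\label{lem:cone}
Let $\tau\in\R$ and $\eta(u,v)\geq\tau$. Suppose that $(u,w)\in\CF$ for all $w\leq v$ with $\tau\leq\eta(u,w)<\tau+1$. Then $(u,v)\in\CF$.
\end{lemma}

\begin{proof}
We show that $(u,w)\in\CF$ for all $w\leq v$ with $\eta(u,w)\geq\tau$, by induction on $\eta(u,w)$. This is possible because $\eta$ takes finitely many values between $\tau$ and $\eta(u,v)$. Values below $\tau+1$ are covered by the hypothesis. If $\eta(u,w)\geq\tau+1$, then every non-zero $v'\in B_2$ satisfies
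\[
\tau\leq\eta(u,w-\one)\leq\eta(u,w-v')<\eta(u,w).
\]
So all points $(u,w-v')$ lie in $\CF$, and hence so does the end $(u,w)$ of their Koszul cube.
\end{proof}

The key step compares the same points with two different members of the sequence.

\begin{lemma}\label{lem:key}
Let $u\in B_1$ be proper and $v\in B_2\setminus\{\one\}$. If $\xi(0,v)=\eta(0,v)\leq\eta(u,v)$, then $(u,v)\in\CF$.
\end{lemma}

\begin{proof}
Put $\tau=\eta(0,v)\in[0,1)$. By Lemma~\ref{lem:cone} it suffices to show that $(u,w)\in S$ whenever $w\leq v$ and $\tau\leq\eta(u,w)<\tau+1$.

Lemma~\ref{lem:basic}(ii) gives $\tau<\xi(u,w)<\tau+1$. With (C2) we obtain
\[
\xi(u,w)=\eta(u,w)>\tau\geq0 .
\]
Assume that this common value is at least $1$. Then $w-\one\leq0$ and $\eta(u,w-\one)\geq0=\eta(0,0)$. So Lemma~\ref{lem:basic}(ii) applies again, now with $0$ in place of $v$. It gives $\xi(u,w)=\xi(u,w-\one)<1$, a contradiction. Hence $(u,w)\in S$.
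\end{proof}

\subsection{Filling the box}

\begin{theorem}[Theorem B, second part]\label{thm:box}
Let $u\in B_1$ and $v\in B_2$ be both early or both late. Then $(u,v)\in\CF$, unless $(u,v)$ is $(0,0)$ or $(\one,\one)$.
\end{theorem}

\begin{proof}
\emph{Case 1: $u$ and $v$ are early.} If $v=0$, then $u$ is proper and $\eta(u,0)>0$, so Lemma~\ref{lem:key} applies. The case $u=0$ is the mirror version.

Now let both vectors be proper. By Lemma~\ref{lem:basic}(i),
\[
\xi(u,v)>\xi(0,v)>0\quad\text{and}\quad\eta(u,v)>\eta(u,0)>0 .
\]
By (C3) for the step from $(0,0)$ to $(u,v)$, one of $\xi(u,v)$ and $\eta(u,v)$ is less than $1$. By symmetry let $\xi(u,v)<1$. Then $\xi(0,v)$ and $\eta(0,v)$ both lie in $(0,1)$, so they are equal by (C2). If $\eta(u,v)\geq\eta(0,v)$, we conclude by Lemma~\ref{lem:key}. Otherwise $\eta(u,v)<1$, and $(u,v)\in S$.

\emph{Case 2: $u$ and $v$ are late.} The functions $\xi^*(\lambda)=-\xi(-\lambda)$ and $\eta^*(\lambda)=-\eta(-\lambda)$ form another clock vanishing at $0$. Let $r$ be the reflection $(u',v')\mapsto(\one-u',\one-v')$. By (C1),
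\[
\xi^*\circ r=1-\xi\quad\text{and}\quad\eta^*\circ r=1-\eta .
\]
As $r$ preserves Koszul cubes and their ends, it carries $S$ and $\CF$ to the corresponding sets of the new clock. Moreover, $\eta^*(\one-u,0)=-\eta(u,0)$ and $\xi^*(0,\one-v)=-\xi(0,v)$. So $\one-u$ and $\one-v$ are early for the new clock, and Case~1 applies.
\end{proof}

\subsection{Closing the helix}

\begin{proposition}\label{prop:helix}
If $s=(s_0,\ldots,s_{n-1})$ is a maximal exceptional sequence of line bundles, then $\CO(s_0+D+E)\in\langle s\rangle$.
\end{proposition}

\begin{proof}
After a twist we may assume $s_0=0$. For the clock of Theorem~\ref{thm:clock}(i) we have $\pi(S)\subseteq\{s_1,\ldots,s_{n-1}\}$. Since also $\CO\in\langle s\rangle$, Theorem~\ref{thm:box} shows:
\begin{equation}\label{eq:box}
\CO(u,v)\in\langle s\rangle\ \text{ if $u,v$ are both early or both late and }(u,v)\neq(\one,\one).
\end{equation}

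By Theorem~\ref{thm:dichotomy} and symmetry, we may assume that in $B_2$ every vector above a late vector is late. The summands of $\CK_2$ with late $v$ then form a subcomplex $M$. The quotient $M'=\CK_2/M$ consists of the summands with early $v$. Since $\CK_2$ is exact, $M'\cong M[1]$ in $\CD(\CX)$.

Put $M(u)=M\otimes\CO(u,0)$ for $u\in B_1$. We claim that $M(u)\in\langle s\rangle$ for all $u\neq\one$. If $u$ is late, then all terms of $M(u)$ lie in $\langle s\rangle$ by \eqref{eq:box}. If $u$ is early, the same holds for the terms of $M'\otimes\CO(u,0)\cong M(u)[1]$.

The exact complex $\CK_1\otimes M$ has a filtration whose quotients are shifts of the $M(u)$, with each $u\in B_1$ occurring once. Therefore $M(\one)\in\langle s\rangle$ as well. The last term of $M(\one)$ is $\CO(\one,\one)=\CO(D+E)$, and its other terms lie in $\langle s\rangle$ by \eqref{eq:box}. Hence $\CO(D+E)\in\langle s\rangle$.
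\end{proof}

\begin{theorem}[Theorem C]\label{thm:full}
Every maximal exceptional sequence $s$ of line bundles on a toric stack $\CX$ of Picard rank two is full.
\end{theorem}

\begin{proof}
Put $\CA=\langle s\rangle$. By Serre duality, $(s_1,\ldots,s_{n-1},s_0+D+E)$ is again maximal exceptional. It lies in $\CA$ by Proposition~\ref{prop:helix}. Repeating this step $n$ times, we find $\CA\otimes\omega^{-1}\subseteq\CA$.

Let $\lambda\in\Lambda$. The subcategory $\CA$ is generated by an exceptional sequence, so it is admissible \cite{Bo}. Thus there is a triangle
\[
F'\to\CO(\lambda)\to F\to F'[1]
\]
with $F'\in\CA$ and $\RHom(\CA,F)=0$. Serre duality gives
\[
\Hom(F,F'[1])^*=\Hom(F'\otimes\omega^{-1},F[d-1])=0 .
\]
Hence $\CO(\lambda)\cong F'\oplus F$. A line bundle is indecomposable, so $F'=0$ or $F=0$.

By Lemma~\ref{lem:transversal}, $\lambda-s_k\in L$ for some $k$. Then $\RHom(\CO(s_k),\CO(\lambda))\neq0$ by \eqref{eq:coh}, which excludes $F'=0$. So $\CA$ contains every line bundle, and $\CA=\CD(\CX)$.
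\end{proof}

\section{Sequences of arbitrary exceptional objects}
\label{sec:arb}
In this section $\operatorname{char}K=0$. We use the following result of Liu and Shen.

\begin{theorem}[{\cite[Sections 1 and 2]{LS}}]\label{thm:LS}
Let $U=K^4$ and $V=K^5$. There is a subspace $R\subseteq U\otimes V$, with a basis $\rho_1,\ldots,\rho_7$ of integral vectors, which has the following property. Let $A$ be the algebra of the quiver $1\to2\to3$ with arrow spaces $U$, $V$ and relations $R$. Then $\operatorname{Perf}(A)$ contains an exceptional triple that is not full.
\end{theorem}

By duality the same holds for the opposite algebra. We first encode $A$ in a poset, and then realise this poset by line bundles. The first step combines the classical link between incidence algebras and order complexes \cite{Ci} with a special case of Drinfeld's quotient \cite{Dr}. The second is a toric counterpart of Orlov's realisation of directed algebras on towers of projective bundles \cite{Or16}.

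\subsection{From the algebra to a poset}
Let $\Pi$ be a finite poset. We say that $\Pi$ is \emph{realised} on a toric variety or stack if some full exceptional sequence of line bundles has members $P_z$, $z\in\Pi$, with
\[
\RHom(P_z,P_{z'})=
\begin{cases}K&\text{if }z\leq z',\\0&\text{otherwise,}\end{cases}
\]
and if generators of these spaces can be chosen compatibly with composition.

\begin{proposition}\label{prop:poset}
There is a finite poset $\Pi$ such that every toric variety or stack realising $\Pi$ has a maximal exceptional sequence that is not full.
\end{proposition}

\begin{proof}
\emph{Step 1: the poset.} We identify posets with their order complexes. Let $\Gamma$ consist of $a_0,\ldots,a_4$ and $b_0,\ldots,b_5$, with $a_i<b_j$ for all $i,j$. Identify $U$ and $V$ with the reduced zeroth homology of these two sets, using the bases $a_i-a_0$ and $b_j-b_0$. The join of cycles then identifies $U\otimes V$ with $\gH_1(\Gamma)$.

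Represent each $\rho_k$ by a closed edge path of length at least four. This is an order preserving map $f\colon C_k\to\Gamma$ from a polygon whose vertices are alternately minimal and maximal. Define
\[
\Pi'=\Gamma\sqcup C_1\sqcup\cdots\sqcup C_7\sqcup\{o_1,\ldots,o_7\}.
\]
We keep the orders on $\Gamma$ and on the $C_k$. For $c\in C_k$ we add the relation $c<o_k$, and the relations $c<g$ for all $g\in\Gamma$ with $f(c)\leq g$. Without the $o_k$ this is the mapping cylinder of $f$, which deformation retracts onto $\Gamma$. Each $o_k$ cones off $C_k$. Since the $\rho_k$ are linearly independent, the reduced homology of $\Pi'$ is $(U\otimes V)/R$, placed in degree one.

Finally, let $\Pi=\Pi'\sqcup\{p_1,p_2,p_3\}$, where $p_1$ is the smallest and $p_3$ the largest element. Within $\Pi'$, the element $p_2$ lies below exactly the $b_j$, and above exactly the $a_i$ and their preimages under $f$. Write $\Pi_{ij}=\{z\in\Pi'\mid p_i<z<p_j\}$. Then $\Pi_{12}$ retracts onto the $a_i$, the set $\Pi_{23}$ consists of the $b_j$, and $\Pi_{13}=\Pi'$.

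\emph{Step 2: the triple.} Suppose that $\Pi$ is realised. For $j=1,2,3$ consider the complex
\[
Q_j=\Big[\cdots\to\bigoplus_{z_0<z_1<p_j}P_{z_0}\to\bigoplus_{z_0<p_j}P_{z_0}\to P_{p_j}\Big],
\]
with $P_{p_j}$ in degree zero. The $z_i$ run through $\Pi'$, and the differential is the alternating sum of the maps omitting one $z_i$.

Let $z\in\Pi'$. If $z<p_j$, then $\RHom(P_z,Q_j)$ is the augmented chain complex of the cone $\{z'\in\Pi'\mid z\leq z'<p_j\}$. Otherwise it is zero termwise. So it vanishes in both cases, and consequently
\[
\RHom(Q_i,Q_j)=\RHom(P_{p_i},Q_j).
\]
This is $0$ for $i>j$ and $K$ for $i=j$. For $i<j$ it is the augmented chain complex of $\Pi_{ij}$, with the empty chain in degree zero. A cycle of $\Pi_{ij}$ acts as the chain map $Q_i\to Q_j$ that appends it. Thus composition is, up to sign, the join of cycles.

By Step~1, the only non-zero groups for $i<j$ are
\[
\Ext^{-1}(Q_1,Q_2)=U,\quad\Ext^{-1}(Q_2,Q_3)=V,\quad\Ext^{-2}(Q_1,Q_3)=(U\otimes V)/R,
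\]
and composition is the projection up to sign. So $(Q_1,Q_2[-1],Q_3[-2])$ is a strong exceptional triple with endomorphism algebra $A$. By \cite{Bo} and Theorem~\ref{thm:LS}, the category $\langle Q_1,Q_2,Q_3\rangle$ contains an exceptional triple that does not generate it.

\emph{Step 3: the sequence.} By mutating the other members of the given full sequence, we can move the $P_z$, $z\in\Pi$, to its end. Replace them by $Q_1,Q_2,Q_3$, followed by the $P_z$ with $z\in\Pi'$. The result is still a full exceptional sequence. Now replace $Q_1,Q_2,Q_3$ by the triple of Step~2. This keeps exceptionality and length, but destroys fullness.
\end{proof}

\subsection{Realising the poset}

\begin{theorem}[Theorem D]\label{thm:nonfull}
Every finite poset $\Pi$ with $N\geq2$ elements is realised on a weighted projective stack, on a toric stack of Picard rank two, and on a smooth toric Fano variety of Picard rank three. Hence each of these classes has a member with a full exceptional sequence of line bundles and a maximal exceptional sequence that is not full.
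\end{theorem}

\begin{proof}
The second claim follows from the first and Proposition~\ref{prop:poset}. Let $\chi_z\in\{0,1\}^\Pi$ be the indicator vector of $\{z'\mid z'\leq z\}$. Then $z\leq z'$ if and only if $\chi_z\leq\chi_{z'}$. For $c\in\Z^\Pi$ write $|c|$ for the sum of the entries.

Let $a\in\Z^\Pi$ have the entries $1,\,N+2,\ldots,(N+2)^{N-1}$, and fix a multiple $m$ of $N+1$ with $m>(N+1)|a|$. If $c\in\Z^\Pi$ is non-zero and its entries have absolute value at most $N+1$, then
\begin{equation}\label{eq:generic}
0\neq\langle c,a\rangle\in(-m,m).
\end{equation}

\emph{Stacks.} Let $\mathcal W$ be the weighted projective stack with weight vector $q=m\one+a$. The line bundles $\CO(1),\ldots,\CO(|q|)$ form a full strong exceptional sequence \cite[Section~5]{BH}. It contains $P_z=\CO(\langle\chi_z,q\rangle)$.

A monomial in $\Hom(P_z,P_{z'})$ has an exponent $e\geq0$ with $\langle e,q\rangle=\langle\chi_{z'}-\chi_z,q\rangle$. The right hand side is less than $(N+1)m$, so $|e|\leq N$. The vector $c=\chi_{z'}-\chi_z-e$ satisfies $m|c|+\langle c,a\rangle=0$, so $c=0$ by \eqref{eq:generic}. Thus there is exactly one such monomial if $z\leq z'$, and none otherwise. Hence $\mathcal W$ realises $\Pi$, and so does $\mathcal W\times\PP^1$.

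\emph{Varieties.} Let $p\colon X\to\PP^m\times\PP^m$ be the toric $\PP^{N-1}$-bundle with $p_*\CO_X(1)=\bigoplus_z\CO(-a_z,a_z)$. Write $\CO(k;i,j)=\CO_X(k)\otimes p^*\CO(i,j)$. By \cite{Or92}, the bundles $\CO(k;i,-j)$ with $1\leq k\leq N$ and $0\leq i,j\leq m$ form a full exceptional sequence in a suitable order. It contains
\[
P_z=\CO\big(|\chi_z|;\,\langle\chi_z,a\rangle,\,-\langle\chi_z,a\rangle\big).
\]
Pushing forward along $p$ gives
\[
\RHom(P_z,P_{z'})=\bigoplus_e\gH^\bullet\big(\PP^m\times\PP^m,\CO(t_e,-t_e)\big),
\]
where $e\geq0$ runs through the vectors with $|e|=|\chi_{z'}|-|\chi_z|$, and $t_e=\langle\chi_{z'}-\chi_z-e,\,a\rangle$. The bundle $\CO(t,-t)$ has no cohomology for $0\neq t\in(-m,m)$. By \eqref{eq:generic}, only the monomial with $e=\chi_{z'}-\chi_z$ can contribute, so $X$ realises $\Pi$.

Finally, $\omega_X^{-1}=\CO(N;\,m+1+|a|,\,m+1-|a|)$. This is ample, because the numbers $m+1\pm(|a|-Na_z)$ are positive for all $z$.
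\end{proof}

\end{document}
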